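# Permanent Quantum Accelerator Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accelerator modes of kicked atoms falling under gravity are regarded as metastable, because atoms tunnel out of the islands that support them. We prove that they can last forever. For every kick strength outside a countable set, there is a dense set of incommensurate parameters at which some state has a nonzero, sharply defined acceleration in the limit of infinite time. Near a principal resonance, a fraction of a plane wave arbitrarily close to one half can be accelerated in this way. The proof traps the mode in an infinite nested sequence of higher-order resonances.

PACS numbers: 05.45.Mt, 03.75.-b, 42.50.Vk

---

A classical island of stability holds its trajectories forever, while a quantum wave packet can leak out of it. The quantum accelerator modes discovered with cold cesium atoms [1] are a standard example. In these experiments atoms fall through a pulsed standing wave, and some of them gain momentum at a constant rate in the falling frame. Fishman, Guarneri and Rebuzzini [2] traced this effect to the islands of a fictitious classical map, in which the detuning $\epsilon$ of the kicking period from resonance acts as Planck's constant. Their theory concerns intermediate times. It predicts exponential decay of the modes by tunneling, and leaves the asymptotic behavior as an open question.

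Later work organized the modes in Arnol'd tongues [3] and computed their decay rates [4]. Modes near higher-order resonances were predicted [5], described by a Born–Oppenheimer approximation for spinors [6], and observed [7]. All these results concern finite times or metastable states. Ballistic motion for all times is known at exact resonances, where the parameters are rational [8,9]. For generic irrational periods, in the absence of gravity, rational approximation gives nearly ballistic peaks along a sequence of times [10].

In this Letter we prove that at suitable incommensurate parameters a mode never decays: *its momentum divided by time converges to a prescribed nonzero constant*. To our knowledge no such state was known for this system. On the way we prove that modes outliving every power of $1/\epsilon$ exist near all resonances of odd prime order.

We use the model and the units of [2]. The kick strength is $k>0$, the period is $\tau$, the gravity parameter is $\eta$, and $\beta$ is the conserved quasimomentum. Up to a phase, one step of the $\beta$-rotor in the falling frame is

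$$U_t=e^{-ik\cos\theta}\,e^{-i[\tau N(N-1)/2+(\varphi+\omega t)N]},\qquad \omega=\tau\eta,\quad \varphi=\tau\left(\beta+\tfrac{\eta+1}{2}\right). \tag{1}$$

Here $N=-i\,d/d\theta$ acts in $L^2(d\theta/2\pi)$. We take $X=(\tau,\omega,\varphi)\in\mathbb R^3$ as parameters. With $\mathcal U_t=U_{t-1}\cdots U_0$,

$$\mathcal U_t^*N\mathcal U_t=N+tA_t,\qquad A_t(X)=\frac1t\sum_{j=1}^t\mathcal U_j^*\,k\sin\theta\;\mathcal U_j . \tag{2}$$

Thus $A_t$ is the mean acceleration over $t$ kicks. Its norm is at most $k$, and it is strongly continuous in $X$.

A vector $u\ne0$ will be called a *permanent mode with acceleration $a\neq0$* if $A_tu\to au$ as $t\to\infty$. Approximate $u$ by trigonometric polynomials and apply Chebyshev's inequality to (2). This shows that $N/t\to a$ in probability in the state $\mathcal U_tu$. By the Schwarz inequality, every normalized initial state $\psi$ then satisfies

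$$\liminf_{t\to\infty}\ \mathrm{Prob}_t\big(|N/t-a|\le d\big)\ \ge\ \frac{|\langle u,\psi\rangle|^2}{\|u\|^2}\qquad\text{for all }d>0. \tag{3}$$

We call the right side the fraction of $\psi$ carried by the mode. We take $a>0$; the reflection $\theta\to-\theta$ gives the other sign.

A *resonance of order $q$* will mean a point $X=(2\pi/q)(p,r,l)$ with integers $p,r,l$, where either $q=1$, or $q$ is an odd prime not dividing $p$. These points are dense. At each of them $A_t$ has a strong limit $A_\infty$, as recalled below. Our result is the following.

**Theorem.** *There is a countable set $\mathcal K$ such that the following holds for every $k>0$ outside $\mathcal K$. Let $X_0$ be a resonance, let $a>0$, and let $\psi$ be a unit vector with*

$$\psi^+:=\mathbf 1_{(a,\infty)}\big(A_\infty(X_0)\big)\psi\neq0 .$$

*For every $\sigma>0$, every neighborhood of $X_0$ contains uncountably many points $X$ at which $\tau,\omega,2\pi$ are rationally independent and there is a permanent mode $u$ with acceleration $a$ and $\|u-\psi^+\|\le\sigma$.*

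We begin with the spinor form of the dynamics [6,8,11]. Fix a resonance $X_0=(2\pi/q)(p,r,l)$. Put $\zeta=e^{2\pi i/q}$ and $\alpha_j=2\pi j/q$, and associate to $\psi$ the spinor

$$(\iota\psi)_j(\theta)=q^{-1/2}\psi(\theta+\alpha_j),\qquad j\in\mathbb Z_q .$$

The isometry $\iota$ carries $N$ to $N$, and $e^{i\theta}$ to $e^{i\theta}Z$ with $Z=\mathrm{diag}(\zeta^j)$. It carries the $q$-periodic multiplier $\Phi(N)=\zeta^{-pN(N-1)/2-lN}$ to the unitary matrix

$$G_{jj'}=\frac1q\sum_{n=0}^{q-1}\Phi(n)\,\zeta^{n(j-j')}. \tag{4}$$

Choose an integer $m$ with $pm\equiv r \pmod q$. At $X_0$ the second factor in (1) is, up to a phase, $\Phi(N+mt)$, which is carried to $Z^{-mt}GZ^{mt}$. Hence $U_t$ is carried to $Z^{-m(t+1)}M(\theta)Z^{mt}$, where

$$M(\theta)=Z^m\,\mathrm{diag}\big(e^{-ik\cos(\theta+\alpha_j)}\big)\,G,\qquad M'=iSM,\qquad S=\mathrm{diag}\big(k\sin(\theta+\alpha_j)\big). \tag{5}$$

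Now detune the parameters to

$$X=X_0+\epsilon\,\big(1,\,-a_\epsilon,\ \gamma_\epsilon+\tfrac12\big). \tag{6}$$

Up to a phase, this multiplies $U_t$ on the right by $e^{-i\epsilon(N+\gamma_\epsilon-a_\epsilon t)^2/2}$. Pass to the frame with acceleration $a_\epsilon$ by setting

$$\Psi_t(x)=e^{i(\gamma_\epsilon-a_\epsilon t)x}Z^{mt}(\iota\,\mathcal U_t\psi)(x).$$

Apart from a phase, $\Psi_{t+1}=V\Psi_t$, with the time-independent operator

$$V=e^{-ia_\epsilon x}M(x)\,e^{-i\epsilon P^2/2},\qquad P=-i\,d/dx. \tag{7}$$

It acts unitarily between the spaces of spinors with $\Psi(x+2\pi)=e^{2\pi i\mu}\Psi(x)$. All norm estimates below are uniform in $\mu$. In this representation

$$A_t=\frac1t\sum_{j=1}^tV^{-j}SV^j,\qquad V^*PV=P+V^*(S-a_\epsilon)V. \tag{8}$$

At exact resonance we may take $V=M$. Then $A_t$ converges, at each $\theta$, to the part of $S(\theta)$ that commutes with $M(\theta)$. This gives the strong limit $A_\infty$.

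The construction will use resonances of unbounded order, so we need two facts about their bands that hold at every order. The first defines $\mathcal K$.

**(A)** *Outside a countable set $\mathcal K$ of values of $k$, the eigenvalues of $M(\theta)$ are simple for all real $\theta$ and all resonances.*

Only $q\ge3$ needs proof. Completing the square in (4) shows that $G_{jj'}$ equals $\zeta^{-\bar p jj'}$ times nonzero row and column factors, where $p\bar p\equiv1 \pmod q$. Chebotarev's theorem [12] states that for prime $q$ every minor of the matrix $(\zeta^{jj'})$ is nonzero. The same is therefore true of $G$.

The matrix $M$ depends on $k$ and $\theta$ only through $\kappa=(k\cos\theta,k\sin\theta)$, and is an entire function of $\kappa\in\mathbb C^2$. Let $\mathcal C$ be the set of $\kappa$ for which $M$ has an eigenspace of dimension at least two. This is a closed analytic set, because the condition means that $1,M,\dots,M^{q-1}$ are linearly dependent.

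We claim that $|\mathrm{Im}\,\kappa|$ is bounded on $\mathcal C$. An eigenvalue $\lambda$ is nonzero, and $M-\lambda$ has the same rank as $G-\mathrm{diag}(y_j)$, where

$$\log|y_j|=\log|\lambda|+|\mathrm{Im}\,\kappa|\cos(\alpha_j+\alpha)$$

for some angle $\alpha$. No three vertices of a regular polygon are collinear. So for any $\Lambda>1$, at most two of the $|y_j|$ lie in $[\Lambda^{-1},\Lambda]$ once $|\mathrm{Im}\,\kappa|$ exceeds a constant depending on $q$ and $\Lambda$.

Choose two distinct indices that include these. Delete the row of the first and the column of the second. The resulting minor is a polynomial of degree one in each of the other $q-2$ variables $y_j$. All its $2^{q-2}$ coefficients are minors of $G$ up to sign, and so are nonzero. The product of those variables that exceed $\Lambda$ in modulus dominates every other monomial by a factor $\Lambda$. For $\Lambda$ large in terms of $G$ the minor cannot vanish, and the rank is at least $q-1$. This proves the claim.

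It follows that $e^{-\kappa_1^2-\kappa_2^2}$ tends to zero at infinity on $\mathcal C$. By the maximum principle it is constant on each irreducible component. Each component is then compact, hence a point, and $\mathcal C$ is countable. Let $\mathcal K$ consist of the lengths $|\kappa|$ of its real points, for all resonances. Since $M$ is unitary for real $\kappa$, (A) follows.

*From now on $k\notin\mathcal K$.* Write the eigenvalues as $e^{iE_b(\theta)}$, with analytic $E_1<\dots<E_q<E_1+2\pi$ and $E_b(0)\in[0,2\pi)$. Extend the labels by $E_{b+q}=E_b+2\pi$. Then $E_b(\theta+2\pi)=E_{b+j}(\theta)$ for a fixed integer $j$. The derivative of $E_1+\dots+E_q$ is $\mathrm{tr}\,S$, which has mean zero, so $j=0$. *Every band is periodic.*

With $\Pi_b(\theta)$ the eigenprojections and $v_b=E_b'$, first-order perturbation theory gives

$$\Pi_bS\Pi_b=v_b\Pi_b,\qquad A_\infty(\theta)=\sum_bv_b\Pi_b . \tag{9}$$

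The spinor $\iota\psi$ is arbitrary on any interval of length $2\pi/q$. Hence the top of the spectrum of $A_\infty$ is $v_{\max}=\max_{b,\theta}v_b(\theta)$. Moreover $v_{\max}>0$. Otherwise all bands would be constant, whereas

$$\mathrm{tr}\,M=qG_{00}\sum_{n\equiv-m\ (\mathrm{mod}\ q)}(-i)^nJ_n(k)\,e^{in\theta}$$

is not constant, because the Bessel function $J_n(k)$ is nonzero for large $n$.

Call a matrix function $R$ *off-diagonal* if $\Pi_bR\Pi_b=0$ for all $b$. Each $\Pi_b'$ is off-diagonal. By (A), for smooth periodic off-diagonal $R$ the equation

$$Y-M^*YM=R \tag{10}$$

has a unique off-diagonal solution. It is smooth and periodic, and it is Hermitian if $R$ is.

The gaps between bands may be extremely small. The second fact is that $A_t$ nevertheless reaches its limit in a time polynomial in $q$. Estimates with a similar role are used for limit-periodic operators [13].

**(B)** *At a resonance of order $q$, for every bounded $\psi$,*

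$$\|(A_t-A_\infty)\psi\|^2\le 2\pi k(1+k)\,\|\psi\|_\infty^2\,\frac{q^2}{t}. \tag{11}$$

The left side vanishes for $q=1$, so let $q\ge3$. In the eigenbasis of $M$, second-order perturbation theory gives

$$E_b''=(S')_{bb}+\sum_{b'\ne b}|S_{bb'}|^2\cot\frac{E_b-E_{b'}}2 .$$

Multiply by $w_b=b-qE_b/2\pi$, sum over $b=1,\dots,q$, and average over $\theta$. The weights are $q$-periodic in $b$ and satisfy $|w_b|\le q(1+k)$. After integration by parts the left side is the mean of $(q/2\pi)\sum v_b^2$, which is at most $q^2k^2/2\pi$. The terms with $S'$ contribute at most $q^2k(1+k)$ in modulus.

Label each unordered pair of bands so that $d=E_{b'}-E_b\in(0,\pi]$. Then $b'-b\ge1$, and the coefficient of $|S_{bb'}|^2$ is

$$(w_{b'}-w_b)\cot\frac d2\ \ge\ \Big(1-\frac{qd}{2\pi}\Big)\cot\frac d2\ \ge\ \frac2d-q .$$

Here we used $2/d-1\le\cot(d/2)\le2/d$. The sum of $|S_{bb'}|^2$ over unordered pairs is at most $qk^2/2$. Altogether,

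$$\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{b\ne b'}\frac{|S_{bb'}|^2}{d_{bb'}}\le2k(1+k)\,q^2 .$$

The matrix $A_t-A_\infty$ is off-diagonal, and its entries are bounded by $|S_{bb'}|\min\{1,\pi/(td_{bb'})\}$. Their squares are thus at most $\pi|S_{bb'}|^2/(td_{bb'})$. Since $|\iota\psi(\theta)|\le\|\psi\|_\infty$, we obtain (11).

We now turn to the detuned dynamics. The part of a state that accelerates faster than $a$ at resonance becomes locked to the acceleration $a$.

**(C)** *In (6) let $\epsilon\downarrow0$, with $a_\epsilon\to a>0$ and $\gamma_\epsilon$ bounded. Fix $\nu>1$ and a vector $\psi$ with $0<\|\psi\|\le1$ in the spectral subspace $(a,\infty)$ of $A_\infty(X_0)$. Put $\delta=v_{\max}(X_0)-a$. Then $A_t=A_t(X)$ has the following properties.*

*(C1) For every $\sigma>0$ there is $L$ such that, for all small $\epsilon$,*

$$\|(A_t-a)\psi\|\le\sigma\qquad\text{for }L\epsilon^{-1/2}\le t\le\epsilon^{-\nu}.$$

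*(C2) With $C_0$ depending only on $X_0$ and $k$,*

$$\|(A_t-a)\psi\|\le\delta+C_0/t+o(1)\qquad\text{uniformly for }1\le t\le\epsilon^{-\nu}.$$

*(C3) $\ \limsup_{t\to\infty}\max\operatorname{spec}A_t\le a+o(1)$.*

For a matrix symbol $c(x,\xi)$ that is bounded with all its derivatives, define $\mathrm{Op}(c)e^{iyx}=c(x,hy)e^{iyx}$. We use these standard facts [14], which hold uniformly for bounded families of symbols.

- A product $\mathrm{Op}(c)\mathrm{Op}(c')$ has a symbol with the expansion $\sum_j(-ih)^j\partial_\xi^jc\,\partial_x^jc'/j!$. The remainders are of Schwartz class if one factor is. The adjoint of $\mathrm{Op}(c)$ has symbol $c^*+O(h)$.
- If $c$ is periodic in $x$, the norm of $\mathrm{Op}(c)$ on our spaces is bounded in terms of $c$ and $\partial_x^2c$, by Fourier expansion in $x$.
- Let $D=\mathrm{Op}(c+O(h))$ be self-adjoint in $L^2(\mathbb R;\mathbb C^q)$, with $c$ Hermitian, and let $f\in C_c^\infty(\mathbb R)$. Then $f(D)=\mathrm{Op}(f(c)+O(h))$. Its symbol is $O(h^\infty)$, with all derivatives, on compact sets where the spectrum of $c$ stays away from the support of $f$.

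For periodic $c$ and a fixed periodic spinor $\Psi$, we also have

$$\mathrm{Op}(c)\,e^{i\gamma_\epsilon x}\Psi=c(x,0)\,e^{i\gamma_\epsilon x}\Psi+o(1)\qquad(h\to0). \tag{12}$$

This is clear for trigonometric polynomials, and extends by density.

The product formula and the identity $e^{i\epsilon P^2/2}e^{ijx}e^{-i\epsilon P^2/2}=e^{ijx}e^{i\epsilon(jP+j^2/2)}$ give the effect of one step on a periodic symbol:

$$\begin{aligned}V^*\mathrm{Op}(c)V&=\mathrm{Op}\big(\tilde c(x+\epsilon\xi/h,\xi)\big)+O\big(h^2+\epsilon\sup\|\partial_x^4\tilde c\|\big),\\ \tilde c&=M^*\big[c+h\,\partial_\xi c\,(S-a_\epsilon)\big]M .\end{aligned}\tag{13}$$

For (C1) and (C2) we take $h=\sqrt\epsilon$. In contrast with the scaling of [2], $k$ stays fixed. In the limit $a_\epsilon\to a$, the symbol of $V$ has eigenvalues $e^{-iH_b}$, where

$$H_b=\tfrac12\xi^2+W_b(x),\qquad W_b(x)=ax-E_b(x). \tag{14}$$

Let $(x_b(s),\xi_b(s))$ be the trajectory of $H_b$ starting at $(x,0)$, so that $\dot\xi_b=v_b-a$. Call $(b,x)$ *good* if $v_b(x)>a$ and $W_b(x)$ is not a critical value of $W_b$. The second condition excludes only finitely many $x$ per period. By the hypothesis on $\psi$, we have $\Pi_b(x)\Psi_0(x)=0$ almost everywhere outside the good set.

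A good trajectory starts moving to the right. Because $E_b$ is periodic, $W_b\to+\infty$ in that direction. The trajectory therefore turns back and is a closed orbit, with some period $T$. On the first half-period $0\le\xi_b(s)\le\delta s$, since $\dot\xi_b\le\delta$. Time reversal and periodicity then give

$$|\xi_b(s)|\le\delta\,\mathrm{dist}(s,T\mathbb Z)\le\delta s\qquad(s\ge0). \tag{15}$$

*To prove (C1)* we construct an almost conserved observable around each such orbit. Fix a good $(b,x_0)$, with orbit $\Gamma\subset\{|\xi|<\xi_*\}$, and put $\lambda=e^{-iW_b(x_0)}$. Define $\tilde V$ by replacing $\xi^2/2$ in the symbol of $V$ by a real function in $C_c^\infty$ that equals it for $|\xi|\le\xi_*+2$. Then $D=\mathrm{Re}(\bar\lambda\tilde V)$ commutes with $\tilde V$.

Near $\Gamma$, the limiting symbol of $D$ has eigenvalues $\cos(H_{b'}-W_b(x_0))$. In a small neighborhood of $\Gamma$ they take the value $1$ only on $\Gamma$. For $b'\ne b$ this follows from (A), and for $b'=b$ from the regularity of the energy level.

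Choose a scalar cutoff $\chi\ge0$, compactly supported in this neighborhood and in $|\xi|<\xi_*$, with $\chi=1$ near $\Gamma$. Choose $f\ge0$ with $f(1)=1$, supported so close to $1$ that its support avoids these eigenvalues on $\operatorname{supp}\nabla\chi$. Put $Q_0=\mathrm{Op}(\chi)f(D)$. Then

$$[Q_0,\tilde V]=[\mathrm{Op}(\chi),\tilde V]\,f(D).$$

Every term in the expansion of the commutator on the right is supported in $\operatorname{supp}\nabla\chi$. So the product has a symbol that is $O(h^\infty)$ in the Schwartz class.

Let $Q$ be the sum of all translates of $Q_0$ by multiples of $2\pi$ in $x$. Such translations change $\tilde V$ only by a phase. Hence $\tilde V^*Q\tilde V-Q$ has a periodic symbol that is $O(h^\infty)$ and rapidly decreasing in $\xi$. The symbol of $Q$ is negligible in the same sense for $|\xi|\ge\xi_*$, so $\tilde V$ may be replaced by $V$:

$$V^*QV-Q=O(h^\infty),\qquad P(V^*QV-Q)=O(h^\infty),\qquad PQ=O(1/h).$$

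By (8),

$$V^*PQV-PQ=V^*(S-a_\epsilon)QV+O(h^\infty).$$

Summing over $t$ steps, and commuting $Q$ through the powers of $V$, we find

$$\|(A_t-a_\epsilon)Q\|\le\frac{C}{ht}+t\,O(h^\infty). \tag{16}$$

The limiting symbol of $Q$ at $\xi=0$ is $\sum_{b'}\rho_{b'}(x)\Pi_{b'}(x)$, with continuous $\rho_{b'}\ge0$ and $\rho_b(x_0)\ge1$. Choose compact sets $K_b$ of good points on the circle such that $\Psi'=\sum_b\mathbf 1_{K_b}\Pi_b\Psi_0$ is within $\sigma/(3(k+a))$ of $\Psi_0$. Adding finitely many operators $Q$, we may assume $\rho_b\ge\frac12$ on $K_b$ for all $b$. By (12),

$$\Psi'=Q\sum_b\mathbf 1_{K_b}\rho_b^{-1}\Pi_b\Psi_0+o(1).$$

Together with (16) this proves (C1).

*To prove (C2)* it now suffices to treat $t\le L/h$ for each fixed $L$. Let $c=\sum_bc_b(x,\xi)\Pi_b(x)$ be periodic in $x$ and compactly supported in $\xi$. By (13),

$$V^*\mathrm{Op}(c)V-\mathrm{Op}(c)=h\,\mathrm{Op}\big(\xi\partial_xc+M^*\partial_\xi c\,(S-a)M\big)+o(h).$$

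The diagonal part of the symbol on the right is

$$\mathcal Lc=\sum_b\big[\xi\partial_xc_b+(v_b-a)\partial_\xi c_b\big]\Pi_b,$$

which is the derivative of $c$ along the flows (14). Let $Y$ solve (10) with the off-diagonal part as right side. Then $\hat c=\mathrm{Op}(c+hY)$ satisfies $V^*\hat cV-\hat c=h\,\mathrm{Op}(\mathcal Lc)+o(h)$.

Let $c^s$ be obtained by composing each $c_b$ with its flow at time $s$. We get $V^*\hat c^{\,s}V=\hat c^{\,s+h}+o(h)$, uniformly for $s\le L$. Hence

$$V^{-j}\mathrm{Op}(c)V^j=\mathrm{Op}(c^{hj})+o(1)\qquad(hj\le L). \tag{17}$$

Take a cutoff $\chi_1(\xi)$ equal to $1$ for $|\xi|\le(k+a)L$. Apply (17) and (12) to $\chi_1$ and to $A_\infty\chi_1$, where $A_\infty$ is the matrix function (9) at $X_0$. This gives

$$\chi_1(hP)V^j\Psi_0=V^j\Psi_0+o(1),\qquad V^{-j}A_\infty V^j\Psi_0=\sum_bv_b(x_b(hj))\,\Pi_b\Psi_0+o(1).$$

Let $Y_0$ solve (10) with $R=S-A_\infty$. By (13),

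$$(S-A_\infty-Y_0+V^*Y_0V)\,\chi_1(hP)=O(h).$$

The contribution of $S-A_\infty$ to $A_t\Psi_0$ therefore telescopes. Its norm is at most $C_0/t+o(1)$, with $C_0=2\sup\|Y_0\|$. The rest of $(A_t-a)\Psi_0$ is a Riemann sum for $\dot\xi_b$, and equals

$$\sum_b\frac{\xi_b(ht)}{ht}\,\Pi_b\Psi_0+o(1).$$

Now (15) proves (C2).

*To prove (C3)* we show that a certain range of momenta in the accelerated frame can only be crossed downward. Take $h=\epsilon$ and write $J$ for $\xi$. Let $F$ be smooth and nondecreasing, with $F(J+2\pi)=F(J)+2\pi$. Let $F'$ be supported in $(J_*,2J_*)+2\pi\mathbb Z$, where $J_*>0$ is small.

Put $\mathbf E=\sum_bE_b\Pi_b$. By (9), $M^*SM-\mathbf E'$ is off-diagonal. Let $Y_1$ be the corresponding solution of (10), and define

$$B=\epsilon^{-1}F(\epsilon P)+\mathrm{Op}\Big(F'(J)\big[Y_1(x)-\mathbf E(x)/J\big]\Big).$$

In the bracket, and in $R$ below, $J$ is reduced modulo $2\pi$ to $(J_*,2J_*)$. Formula (13) applies to $\epsilon B$, since the product expansion is exact for the linear part of $F$. The $x$-dependent part of the symbol is $O(\epsilon)$, so the error in (13) is $O(\epsilon^2)$. We obtain $V^*BV-B=\mathrm{Op}(F'R)+O(\epsilon)$, where

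$$R=-a_\epsilon+\mathbf E'(x+J)-\frac{\mathbf E(x+J)-\mathbf E(x)}J+Y_1(x+J)-Y_1(x).$$

This matrix is Hermitian and equals $-a_\epsilon+O(J_*)$. Fix $J_*$ so small that $F'R\le0$ for all small $\epsilon$.

For any $\sigma>0$ the symbol $c=(\sigma-F'R)^{1/2}$ is smooth, and $\mathrm{Op}(F'R)=\sigma-\mathrm{Op}(c)^*\mathrm{Op}(c)+O(\epsilon)$. Thus $\mathrm{Re}(V^*BV-B)\le o(1)$. The operator $B-P$ is bounded for each $\epsilon$. Summing over $t$ steps and using (8) gives

$$A_t\le a_\epsilon+o(1)+\frac{2\|B-P\|}{t},$$

with $o(1)$ independent of $t$. This proves (C3).

Statement (C) controls a long but finite time. *It extends to all times if the detuned point is itself a resonance.* Let $q'\to\infty$ through primes, and let $X'$ be a point of $(2\pi/q')\mathbb Z^3$ nearest to $X_0+q'^{-1/2}(1,-a,0)$. For large $q'$ its first coordinate is not in $2\pi\mathbb Z$, so it is a resonance of order $q'$. It has the form (6), with $\epsilon\sim q'^{-1/2}$, $a_\epsilon\to a$ and $\gamma_\epsilon$ bounded.

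With $\nu=7$, (C) reaches beyond the time $t=q'^3$. By (B), and approximation of $\psi$ by bounded functions, $(A_t(X')-A_\infty(X'))\psi\to0$ uniformly for $t\ge q'^3$. Applying (C1) at $t=q'^3$, and then (C2) and (C3), we conclude that

$$\begin{gathered}\|(A_\infty(X')-a)\psi\|=o(1),\qquad v_{\max}(X')\le a+o(1),\\ \|(A_t(X')-a)\psi\|\le\delta+C_0/t+o(1)\quad\text{uniformly for all }t\ge1 .\end{gathered}\tag{18}$$

The Theorem follows by iterating (18), in the manner of the successive approximations of [10,15]. We may assume $\sigma<\|\psi^+\|$. Choose irrational numbers $a_1>a_2>\cdots$ converging to $a$. Take $a_1$ so close to $a$ that $\psi_0=\mathbf 1_{(a_1,\infty)}(A_\infty(X_0))\psi$ is within $\sigma/2$ of $\psi^+$. Put $\sigma_n=2^{-n-2}\sigma$. Enumerate, by $n\ge0$, the planes $j_1\tau+j_2\omega=2\pi j_0$ with integer coefficients and $(j_1,j_2)\ne(0,0)$.

At stage $n$ we have the following data:

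- a resonance $X_n$ and a closed ball $\mathcal B_n$ centered at it, with $\mathcal B_0$ inside the given neighborhood;
- a nonzero vector $\psi_n$, of norm at most one, in the spectral subspace $(a_{n+1},\infty)$ of $A_\infty(X_n)$;
- a positive integer $T_n$ with $C_0(X_n)/T_n\le\sigma_n$.

Put $\delta_n=v_{\max}(X_n)-a_{n+1}$. Apply (18) to $X_n$, $\psi_n$ and $a_{n+1}$. It provides a resonance $X_{n+1}$ in the interior of $\mathcal B_n$ such that, with $\psi_{n+1}=\mathbf 1_{(a_{n+2},\infty)}(A_\infty(X_{n+1}))\psi_n$,

$$\begin{gathered}\|\psi_{n+1}-\psi_n\|\le\sigma_n,\qquad\delta_{n+1}\le a_{n+1}-a_{n+2}+\sigma_n,\\ \|(A_t(X_{n+1})-a_{n+1})\psi_n\|\le\delta_n+2\sigma_n\qquad(t\ge T_n).\end{gathered}\tag{19}$$

The first bound uses Chebyshev's inequality, and it ensures $\psi_{n+1}\ne0$. We can take $X_{n+1}$ outside the $n$th plane, because the direction $(1,-a_{n+1},0)$ is transverse to that plane.

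Choose an admissible $T_{n+1}>T_n$. Then choose $\mathcal B_{n+1}\subset\mathcal B_n$, of radius at most $\sigma_n$, so small that it misses the $n$th plane and

$$\|(A_t(X)-A_t(X_{n+1}))\psi_n\|\le\sigma_n\qquad(X\in\mathcal B_{n+1},\ t\le T_{n+1}).$$

The balls shrink to a point $X$ at which $\tau,\omega,2\pi$ are rationally independent. The vectors $\psi_n$ converge to a nonzero $u$ with $\|u-\psi^+\|\le\sigma$. For $T_n\le t\le T_{n+1}$,

$$\|(A_t(X)-a)u\|\le\delta_n+3\sigma_n+(a_{n+1}-a)+(k+a)\|u-\psi_n\|. \tag{20}$$

By (19) the right side tends to zero. These intervals cover all large times, so $u$ is a permanent mode. At every stage we can make two choices of $X_{n+1}$ with disjoint balls, which gives uncountably many points $X$. The Theorem is proved.

Three consequences follow. First, resonances are dense and each has $v_{\max}>0$. Hence *the incommensurate parameters with permanent modes are dense in the whole parameter space*. This gives an infinite-time form to the suggestion in [5] that accelerator modes are ubiquitous.

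Second, consider the principal resonances of [2], with $\tau$ a multiple of $2\pi$ and $\tau\eta=2\pi\mathbf j$. Here $q=1$ and $A_\infty=k\sin\theta$. The first detuning has $a_\epsilon=(2\pi\mathbf j-\tau\eta)/\epsilon$, which is the acceleration of the $(1,\mathbf j)$ mode of [2]. For a plane wave and any $0<a<k$, the Theorem and (3) show that a fraction arbitrarily close to

$$\|\psi^+\|^2=\frac1\pi\arccos\frac ak \tag{21}$$

can be accelerated forever at the rate $a$. The kinetic energy is then at least a positive constant times $t^2$ for all large $t$.

Third, any mode that lives long enough can be made permanent, whatever its origin. Let $\psi$ be bounded and normalized. Suppose that $\|(A_t(X)-a_*)\psi\|\le\sigma$ throughout an open cube of side $\ell\le1$, at a single time

$$t\ge1800\,\pi k(1+k)\,\frac{\|\psi\|_\infty^2}{\ell^2\sigma^2}.$$

There is a prime $q$ with $15/\ell<q\le30/\ell$, and the cube contains a resonance of that order. At this resonance (B) gives $\|(A_\infty-a_*)\psi\|\le2\sigma$. By Chebyshev's inequality and the Theorem, for every $0<a<a_*-3\sigma$ the cube contains incommensurate points with a permanent mode of acceleration $a$. That mode carries a fraction at least $1-5\sigma^2/(a_*-a)^2$ of $\psi$. The lifetime required is only polynomial in $k$ and $1/\ell$, while the lifetimes predicted in [2,4] are exponentially long.

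The argument rests on four steps: (*i*) bands of prime order do not cross, so each is periodic; (*ii*) a detuning tilts the bands and traps every component faster than the tilt; (*iii*) the trapping outlasts the time that a nearby resonance of much higher order needs to reach its asymptotic acceleration; (*iv*) this passage can be repeated indefinitely with summable losses.

Why does tunneling fail to empty the mode? The proof suggests the following picture. An exponential decay law assumes that an atom that has left the island does not return. Near a resonance of very high order, leaving the island means passing adiabatically through an avoided crossing, from a fast part of a band to a slow one. The tilt in (14) then reverses the motion, and the atom returns through the same crossing. Each stage costs a small reduction of the acceleration, from $a_n$ to $a_{n+1}$, and almost no probability.

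The result requires $\tau$, $\eta$ and $\beta$ to be tuned together. It makes no claim about typical parameters or about clouds with a continuous spread of quasimomenta, and it does not conflict with the decay found in [2,4]. The momentum width of the mode is only shown to be $o(t)$. It would be interesting to find its actual growth, to determine the size of the set of permanent parameters, and to decide whether the exceptional set $\mathcal K$ can be removed.

**References**

[1] M. K. Oberthaler, R. M. Godun, M. B. d'Arcy, G. S. Summy and K. Burnett, Phys. Rev. Lett. **83**, 4447 (1999).

[2] S. Fishman, I. Guarneri and L. Rebuzzini, *Stable Quantum Resonances in Atom Optics*, arXiv:nlin/0205006; *A Theory for Quantum Accelerator Modes in Atom Optics*, arXiv:nlin/0202047.

[3] I. Guarneri, L. Rebuzzini and S. Fishman, *Arnol'd Tongues and Quantum Accelerator Modes*, arXiv:quant-ph/0512086; A. Buchleitner et al., Phys. Rev. Lett. **96**, 164101 (2006).

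[4] M. Sheinman, S. Fishman, I. Guarneri and L. Rebuzzini, *Decay of Quantum Accelerator Modes*, arXiv:quant-ph/0512072.

[5] I. Guarneri and L. Rebuzzini, Phys. Rev. Lett. **100**, 234103 (2008).

[6] L. Rebuzzini, I. Guarneri and R. Artuso, *Spinor Dynamics of Quantum Accelerator Modes near Higher Order Resonances*, arXiv:0811.1156.

[7] V. Ramareddy et al., EPL **89**, 33001 (2010).

[8] F. M. Izrailev and D. L. Shepelyansky, Sov. Phys. Dokl. **24**, 996 (1979).

[9] I. Dana and V. Roitberg, Phys. Rev. E **76**, 015201(R) (2007).

[10] G. Casati and I. Guarneri, Commun. Math. Phys. **95**, 121 (1984); S. De Bièvre and G. Forni, *Transport properties of kicked and quasi-periodic Hamiltonians*, arXiv:chao-dyn/9801003. For almost-ballistic motion of other unitary operators see C. Cedzich, J. Fillman and L. Velázquez, arXiv:2603.03114.

[11] G. Lemarié and K. Burnett, arXiv:quant-ph/0602204.

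[12] See T. Tao, *An uncertainty principle for cyclic groups of prime order*, Math. Res. Lett. **12**, 121 (2005).

[13] J. Fillman, Commun. Math. Phys. **350**, 1275 (2017).

[14] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chaps. 7 and 8; M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012), Chaps. 4 and 14.

[15] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970).
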